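\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{Exchange Broadening in Molecular Aggregates with L\'evy Disorder:\\
Linewidth on Any Lattice and a Critical Stability Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the width of the J band of molecular aggregates with
L\'evy site disorder of stability index $\alpha<1$. For any lattice,
any range of the couplings, and any disorder strength $\sigma$, it is
given within bounded factors by one self-consistent equation. The
weak-disorder line shape is found exactly; in two and three dimensions
it is a blue-shifted Lorentzian. For the nearest-neighbor chain we
prove that the accepted law
$\mathrm{HWHM}\propto\sigma^{2\alpha/(1+\alpha)}$ holds for
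$\alpha>\alpha_c=(\sqrt{41}-5)/8$. Below $\alpha_c$ it fails at
arbitrarily weak disorder, because the line of isolated monomers
outgrows the J band.
\end{abstract}

\maketitle

The sharpness of the optical lines of dye aggregates, antenna
complexes, and conjugated polymers is decided by the competition
between excitation transfer and static disorder~\cite{Scholes}. When
the site energies have a finite variance, a delocalized exciton
averages over them, and its line is narrower than that of the
monomer~\cite{Knapp}. Glassy hosts, however, produce energy shifts with
power-law tails, which call for L\'evy statistics~\cite{Barkai}. For a
stability index $\alpha<1$, Eisfeld {\it et al.}~\cite{Eisfeld} found
that the trend is reversed. In their simulations of linear chains the J
band is broadened, moves to the blue, and is accompanied by extra lines
from short chain segments.

In this Letter, exchange broadening is established analytically, for
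all $\alpha<1$ and at all disorder strengths. The theory covers
aggregates of any size and dimension, including those with long-range
couplings. It yields two-sided bounds on the linewidth, the exact
weak-disorder line shape, and a critical value of $\alpha$ at which the
chain changes its scaling law.

Previous work on this linewidth has relied on simulations and scaling
estimates for chains. For $\alpha=1/2$, Ref.~\cite{Eisfeld} reported a
disorder exponent $0.60$ and read it as a compromise between
$2\alpha/(1+\alpha)$, due to potential wells, and $\alpha$, due to
segmentation. Werpachowska and Olaya-Castro~\cite{Comment} obtained
$0.657$ and argued for $2\alpha/(1+\alpha)$ alone. The Reply~\cite{Reply}
and a later survey~\cite{Moebius} retained this law for long chains at
weak disorder and described deviations at stronger disorder. That segment
lines can spoil it at intermediate disorder was noted in
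Refs.~\cite{Comment,Reply}. Broadening is also seen in recent
Lie-Trotter and coherent-potential approximations~\cite{Arrays}. Exact
line shapes are known for Lorentzian disorder~\cite{Lloyd} and for
one-dimensional Gaussian white noise~\cite{Halperin}. The analytical
results for L\'evy potentials known to us concern localization
properties~\cite{Texier} or the density of states~\cite{Disertori}.

We study $N$ two-level molecules with parallel transition dipoles on a
$d$-dimensional lattice with periodic boundaries; $N$ may be finite or
sent to infinity. The Frenkel Hamiltonian reads
\begin{equation}
H_{nm}=E_n\delta_{nm}+T_{nm},\quad
T_{nm}=\delta_{nm}\sum_l J_l-J_{n-m},
\end{equation}
with summable transfer integrals $J_n=J_{-n}\ge0$. Energies are thus
counted from the bottom of the clean band
$\varepsilon_k=\sum_nJ_n(1-\cos k\cdot n)$. The nearest-neighbor chain
of Ref.~\cite{Eisfeld} has $J_{\pm1}=J$, the band $[0,4J]$, and the
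monomer energy $2J$. The $E_n$ are independent, with density
\begin{equation}\label{levy}
p(E)=\frac1{2\pi}\int_{-\infty}^\infty dt\,e^{iEt-|\sigma t|^\alpha},
\qquad 0<\alpha<1 .
\end{equation}
The absorption spectrum per molecule is
$A(E)=N^{-1}\langle\one^T\delta(E-H)\one\rangle$, where $\one$ has all
components equal to one and the brackets denote the disorder average.
Since $A$ can have several peaks, we define its half-width at half
maximum (HWHM) as half the total length of the set on which it exceeds
half its maximum. We write $\lesssim$ for an inequality up to a factor
that depends only on $\alpha$ and on the parameter $M$ introduced
below, and $\asymp$ for a two-sided one.

The geometry enters through the clean Green function
$g(s)=[(T+s)^{-1}]_{00}$, $s>0$. The number $N_c(s)=1/[sg(s)]$ is the
mean number of sites visited by a random walker with hopping rates
$J_n$ and an exponential lifetime of mean $1/s$. We define an energy
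$W$ by
\begin{equation}\label{W}
W=\sigma^\alpha g(W)^{\alpha-1}=\sigma\,N_c(W)^{(1-\alpha)/\alpha}.
\end{equation}
The second form, obtained by solving for $W$ at fixed $N_c$, is the
renormalized disorder strength of Ref.~\cite{Eisfeld}, with a definite
prescription for the number of coherently coupled molecules. The first
resembles a single-site approximation~\cite{Soven}. It is convenient to
put $w(s)=\sigma^\alpha g(s)^{\alpha-1}/s$. As $g$ decreases while
$sg\le1$ does not, $sw$ increases while $s^\alpha w$ does not. Hence
$w(W)=1$ has exactly one root, $W\ge\sigma$, and
\begin{equation}\label{wb}
W/s\le w(s)\le (W/s)^\alpha\qquad(s\ge W).
\end{equation}
We obtain four results.

(i) {\it Aggregation never raises the peak and never shifts the median
to the red of the clean line.} For every lattice and every $\sigma$,
\begin{equation}\label{r1}
A(E)\le p(0),\qquad \int_{-\infty}^0A(E)\,dE\le\tfrac12 .
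\end{equation}

(ii) {\it The J band has width $W$.} For every lattice, every $\sigma$,
every $M\ge1$, and $|E|,|E'|\le MW$,
\begin{equation}\label{r2}
A(E)\asymp\frac1W,\quad
|A(E)-A(E')|\lesssim\frac{|E-E'|^\alpha}{W^{1+\alpha}} .
\end{equation}
The oscillator strength outside this window is at most $10M^{-\alpha}$.
We call the spectrum inside it the J band. Its HWHM is $\asymp W$, with
constants that are independent of $\sigma$, $N$, $d$, and the $J_n$.
For $\alpha>1/2$ the same is true of the entire spectrum.

For the infinite nearest-neighbor chain, $g(s)=[s(s+4J)]^{-1/2}$, so
that
\begin{equation}\label{Wchain}
W^{1+\alpha}=\sigma^{2\alpha}(W+4J)^{1-\alpha}.
\end{equation}
The slope $d\ln W/d\ln\sigma$ rises from $2\alpha/(1+\alpha)$ to $1$.
There is therefore no scaling regime with the segmentation exponent
$\alpha$, and the jumps in the width found in Ref.~\cite{Reply} amount
to bounded factors. For dipolar couplings, $J_n=J/|n|^3$, one has
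$\varepsilon_k\simeq Jk^2\ln(1/|k|)$, and at weak disorder
\begin{equation}
W^{1+\alpha}\simeq\sigma^{2\alpha}
\Big[\frac{4\alpha J}{1+\alpha}\ln\frac J\sigma\Big]^{1-\alpha}.
\end{equation}
The exponent $\alpha$ does occur in higher dimensions. The
nearest-neighbor square lattice has
$W\simeq\sigma^\alpha[4\pi J/(\alpha\ln(J/\sigma))]^{1-\alpha}$, and
$W\simeq\sigma^\alpha g(0)^{\alpha-1}$ whenever $g(0)$ is finite. The
latter holds for $d\ge3$, and for $d=2$ with couplings $J/|n|^3$.

(iii) {\it The weak-disorder line shape is universal.} Let the lattice
be infinite and connected by the couplings. As $\sigma\to0$, $WA(Wx)$
converges, uniformly for bounded $x$, to
\begin{equation}\label{f}
f(x)=\frac1\pi\re\!\int_0^\infty\!\!dt\,e^{ixt}\,
\EE\exp\big(-Ye^{i\pi(\beta-\alpha)/2}t^\beta\big).
\end{equation}
For every $d\ge2$, $\beta=1$ and $Y=\Gamma(1+\alpha)$. The J band is
then a Lorentzian, with
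\begin{align}
\mathrm{HWHM}&\simeq\Gamma(1+\alpha)\sin(\pi\alpha/2)\,W,\nonumber\\
E_{\rm peak}&\simeq\Gamma(1+\alpha)\cos(\pi\alpha/2)\,W .
\label{lor}
\end{align}
For $d=1$ we assume that $\varepsilon_k/k^2$ varies slowly as $k\to0$,
which includes finite-range and dipolar couplings. Then
$\beta=(1+\alpha)/2$ and $Y=2^{\alpha-1}\int L(y)^\alpha dy$. Here $L$
is the local time, up to time $1$, of a Brownian motion of variance
$2t$, and $\EE$ is the average over paths. In both cases the peak of
$f$ lies at $x>0$, and for large enough $M$ the ratio $\mathrm{HWHM}/W$
of the J band tends to the HWHM of $f$. The oscillator strength below
the clean band edge tends to $\alpha/(2\beta)$, which is half the
linewidth exponent.

(iv) {\it The chain has a critical stability index.} For the infinite
nearest-neighbor chain with $\sigma\le J$,
\begin{equation}\label{r4}
J\max_EA(E)\asymp\Big(\frac J\sigma\Big)^{\frac{2\alpha}{1+\alpha}}
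+\Big(\frac J\sigma\Big)^{1-4\alpha}.
\end{equation}
The first term is the J band and the second is the monomer line at
$E=2J$. The two exponents cross at
\begin{equation}
\alpha_c=(\sqrt{41}-5)/8\approx0.175 .
\end{equation}
For $\alpha>\alpha_c$, the HWHM of the entire spectrum is $\asymp W$
for all $\sigma$, and it is asymptotic to a constant times
$J(\sigma/J)^{2\alpha/(1+\alpha)}$ as $\sigma\to0$. In particular, the
exponent for $\alpha=1/2$ is exactly $2/3$. For $\alpha<\alpha_c$,
instead, $\mathrm{HWHM}\lesssim J(\sigma/J)^{1-4\alpha}$, which is much
smaller than $W$ at weak disorder.

All four results originate in an exact mapping onto a lattice with
random absorption. For $\alpha<1$ there is a positive random variable
$\Lambda$ with $\langle e^{-r\Lambda}\rangle=e^{-(\sigma
r)^\alpha}$~\cite{Feller}. Its density is positive and decays as
$\sigma^\alpha\Lambda^{-1-\alpha}$, and all its negative moments are
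finite. By Eq.~(\ref{levy}), $p$ is the average of Lorentzians of
half-width $\Lambda$. We may thus first draw independent widths
$\Lambda_n$ and then apply Lloyd's argument~\cite{Lloyd}: the resolvent
at $z=E+i\eta$, $\eta>0$, is bounded and analytic for $\im E_n\le0$, so
the Lorentzian average replaces $E_n$ by $-i\Lambda_n$. For finite $N$
this gives
\begin{gather}
F(z)\equiv\int\frac{A(E')\,dE'}{i(E'-z)}=\langle u_0\rangle,\qquad
u=B^{-1}\one,\nonumber\\
B=D+iK,\quad D=\eta+\Lambda,\quad K=T-E,\label{map}
\end{gather}
where $\Lambda$ now stands for the diagonal matrix of the $\Lambda_n$.
We have $\re F=\pi A_\eta(E)$, where $A_\eta$ is $A$ convolved with a
Lorentzian of half-width $\eta$. From $u^\dagger Bu=u^\dagger\one$,
\begin{equation}\label{reim}
\re F=\langle(\eta+\Lambda_0)|u_0|^2\rangle,\quad
\im F=-\langle u^\dagger Ku\rangle/N .
\end{equation}

Result (i) follows at once. The Hermitian part of $B^{-1}$ is
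\begin{equation}\label{herm}
(D+KD^{-1}K)^{-1}\le D^{-1},
\end{equation}
so $\pi A_\eta\le\langle1/\Lambda_0\rangle=\pi p(0)$. Furthermore,
$T\ge0$ implies $\im F(i\eta)\le0$, while
$\int_0^\infty\im F(i\eta)\,d\eta=-\frac\pi2\int\mathrm{sgn}(E)A(E)\,dE$.

To obtain (ii), we first bound the wings of the line. Let
$\ell_n(\tau)$ be the time that the random walker, started at $0$, has
spent at site $n$ up to time $\tau$, and let
$S_\tau=\sum_n\ell_n(\tau)^\alpha$. This functional is familiar from
random walks in random scenery~\cite{Kesten}. For $\re z<0$ we write
$B^{-1}=-i\int_0^\infty d\tau\,e^{z\tau}e^{-\tau(T-i\Lambda)}$ and use
the Feynman-Kac formula. Averaging $\exp(i\sum_n\Lambda_n\ell_n)$ over
the $\Lambda_n$ yields
\begin{equation}\label{rw}
F(z)=-i\int_0^\infty\!d\tau\,e^{z\tau}\,
\EE\exp\big(-e^{-i\pi\alpha/2}\sigma^\alpha S_\tau\big).
\end{equation}
The right-hand side converges as $N\to\infty$. Since $|F|\le1/\eta$,
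Vitali's theorem then gives convergence of $F$ for all $\eta>0$, and
the inequalities for $F$ derived below carry over to the infinite
lattice.

If the walker has an exponential lifetime of mean $1/s$, it visits on
average $N_c(s)$ sites. At each visited site, $\ell_n$ is exponential
with mean $g(s)$. Therefore
\begin{equation}\label{mean}
\int_0^\infty e^{-s\tau}\,\EE S_\tau\,d\tau
=\Gamma(1+\alpha)\,g(s)^{\alpha-1}/s^2 .
\end{equation}
Using $|1-e^{-\zeta}|\le|\zeta|$ for $\re\zeta\ge0$ and
$\Gamma(1+\alpha)\le1$, we find
\begin{equation}\label{left}
|F(z)-i/z|\le w(s)/s\qquad(\re z=-s).
\end{equation}
Now take $z=-s+is$ in the identity
\[
\int\frac{E'^2A(E')}{|E'-z|^2}\,dE'=\frac{\im[z(1+izF)]}{\im z}.
\]
The right-hand side is at most $2w(s)$, and $E'^2/|E'-z|^2\ge1/5$ for
$|E'|\ge s$. Hence
\begin{equation}\label{tail}
\int_{|E|\ge s}A(E)\,dE\le10\,w(s).
\end{equation}
With Eq.~(\ref{wb}), this is the wing bound stated in (ii).

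The main step is to exclude structure on scales finer than $W$. For
this we average over a single site, as is customary in localization
theory~\cite{Aizenman}. Set $\Lambda_0=0$ for the moment, and define the
vector $\phi$ and the number $b$ by $B\phi=b\,e_0$ and $\phi_0=1$, where
$e_0$ is the unit vector at site $0$. Then
\begin{equation}\label{b}
\re b=\phi^\dagger D\phi\ge\eta\|\phi\|^2,\qquad
\im b=\phi^\dagger K\phi .
\end{equation}
For any $s>0$, the Cauchy-Schwarz inequality gives
$1\le g(s)\,\phi^\dagger(T+s)\phi$. By Eq.~(\ref{b}), the last factor
is at most $|\im b|+|E+s|\re b/\eta$. Thus, in every realization,
\begin{equation}\label{blow}
|b|\ge\frac{\eta}{g(s)\,|z+s|}.
\end{equation}

Restoring $\Lambda_0$ is a rank-one perturbation, so
$u_0=c/(b+\Lambda_0)$ with $b$ and $c$ independent of $\Lambda_0$. Let
$m_0$, $m_1$, and $m_2$ be the averages over $\Lambda_0$ of
$|b+\Lambda_0|^{-2}$, $\Lambda_0|b+\Lambda_0|^{-1}$, and
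$\Lambda_0|b+\Lambda_0|^{-2}$, and let $\rho=\max(|b|,\sigma)$. Because
$\re b>0$, we have $|b+\Lambda_0|\asymp|b|+\Lambda_0$. This gives
$m_0\lesssim\rho^{-2}$ and $m_1\lesssim(\sigma/\rho)^\alpha$. The
interval $\rho\le\Lambda_0\le2\rho$ alone gives
$m_2\gtrsim\sigma^\alpha\rho^{-1-\alpha}$. Consequently,
\begin{equation}\label{m}
m_1^2/m_2\lesssim\sigma^\alpha\rho^{1-\alpha}\lesssim m_2/m_0 .
\end{equation}
The matrix $B$ is symmetric, so $dF/dz=i\langle u_0^2\rangle$ and
$|dF/dz|\le\langle|c|^2m_0\rangle$. On the other hand,
$\re F\ge\langle|c|^2m_2\rangle$ by Eq.~(\ref{reim}).
Equations~(\ref{blow}) and (\ref{m}) now give
\begin{equation}\label{key}
\Big|\frac{dF}{dz}\Big|\lesssim\frac{\re F}{s\,w(s)}
\Big(\frac{|z+s|}{\eta}\Big)^{1-\alpha}.
\end{equation}
The singularity $\eta^{\alpha-1}$ is integrable. The spectrum therefore
has a continuous positive density, and for $|E|\le Ms$ and $\eta\le s$,
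\begin{equation}\label{harn}
\Big|\ln\frac{A_\eta(E)}{A(E)}\Big|\lesssim\frac{(\eta/s)^\alpha}{w(s)}.
\end{equation}

By Eq.~(\ref{tail}), at least half the oscillator strength lies within
$|E|\le20^{1/\alpha}W$. Hence $A_\eta(E)\asymp1/W$ for $\eta=W$ and
$|E|\le MW$. Equation~(\ref{harn}) with $s=\eta=W$ gives the first part
of Eq.~(\ref{r2}). The second follows by also integrating
Eq.~(\ref{key}) from $E$ to $E'$ at height $\eta=|E-E'|$, if this is
less than $W$; otherwise it follows from the first. It implies
$\mathrm{HWHM}\gtrsim W$, while normalization gives
$\mathrm{HWHM}\le1/\max A\lesssim W$.

Outside the J band, for $|E|\ge W$, we choose
\begin{equation}\label{choice}
s=|E|,\quad w=w(s),\quad \delta_0=w^{1/\alpha},\quad\eta=\delta_0s .
\end{equation}
Then $A(E)\asymp A_\eta(E)$ by Eq.~(\ref{harn}).
Equations~(\ref{tail}) and (\ref{wb}) give
$A(E)\lesssim w/\eta\le W^{-1}(|E|/W)^{1/\alpha-2}$. For $\alpha>1/2$
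this decays, so a sufficiently large window contains all points above
half maximum. This completes (ii).

For (iii) we need the limit in law
\begin{equation}\label{law}
\sigma^\alpha S_{\tau/W}\to Y\tau^\beta\qquad(\sigma\to0).
\end{equation}
Limits of this kind are known for discrete-time
walks~\cite{Kesten,Becker}; we derive the versions needed here. Note
that $W\to0$, and that $\varepsilon_k\ge{\rm const}\times k^2$ on a
connected lattice.

For $d\ge3$, $g$ is bounded. For $d=2$, $sg'(s)$ is bounded, so either
$g$ is bounded or $sg'/g\to0$. In all these cases $g$ varies slowly at
$s=0$. Karamata's Tauberian theorem~\cite{Bingham} converts
Eq.~(\ref{mean}) into
$\EE S_t\simeq\Gamma(1+\alpha)\,t\,g(1/t)^{\alpha-1}$. Since
$\ell^\alpha$ is subadditive, $S_t-S_r$ is bounded by a copy of
$S_{t-r}$ that is independent of the path up to time $r$. Hence
$\EE S_t^2=2\EE\int_0^t(S_t-S_r)\,dS_r\le2(\EE S_t)^2$. Likewise, $S_t$
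is bounded by a sum of $j$ independent copies of $S_{t/j}$. For fixed
$j$ this sum has asymptotically the same mean as $S_t$, and its relative
variance is at most $1/j$. Letting $t\to\infty$ and then $j\to\infty$
shows that $S_t/\EE S_t\to1$ in probability. With Eq.~(\ref{W}), this
is Eq.~(\ref{law}).

For $d=1$, choose a length $a_t$ with $t\varepsilon_{1/a_t}\to1$. It
varies regularly with index $1/2$, and
$t\varepsilon_{q/a_t}\to q^2$. It follows that $N_c(s)\simeq2a_{1/s}$
and that the rescaled path converges to Brownian motion of variance
$2t$~\cite{Kallenberg}. The Fourier transform of $\ell_n(t)$ obeys
$\EE|\hat\ell_k|^2\le2t/\varepsilon_k$. Wave numbers $|k|>Q/a_t$ thus
contribute only $O(t^2/Qa_t)$ to $\EE\sum_n\ell_n^2$, whose natural
scale is $t^2/a_t$. The remaining Fourier components depend
continuously on the rescaled path. Therefore the profile
$(a_t/t)\ell_{\lfloor a_ty\rfloor}$ converges in law to $L(y)$ in the
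space of square-integrable functions. Its support lies within the range
of the path, and on a bounded interval $\int L^\alpha dy$ is continuous
in that space by H\"older's inequality. We conclude that
$S_t/(t^\alpha a_t^{1-\alpha})\to\int L^\alpha dy$, which again is
Eq.~(\ref{law}).

Inserting Eq.~(\ref{law}) into Eq.~(\ref{rw}) gives the limit of
$WF(Wz)$ for $\re z<0$, by dominated convergence. We rotate $\tau$ to
$it$, during which the coefficient of $Y$ keeps a positive real part.
The result is the integral in Eq.~(\ref{f}) with $x$ replaced by $z$,
and Vitali's theorem extends the convergence to all $\im z>0$. The
integral converges absolutely also for real $z$. Indeed, for $d=1$,
$\int L^\alpha dy\ge(\max L)^{\alpha-1}$, and $\max L$ has all
moments~\cite{Barlow}. Finally, Eq.~(\ref{harn}) with $s=W$ is uniform
in $\sigma$, so the limits $\sigma\to0$ and $\eta\to0$ commute. This
proves Eq.~(\ref{f}).

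A further small rotation of $t$ shows that $f$ is analytic for
$x\ne0$. Since $f$ vanishes at infinity, its half-maximum level set has
zero length, and the rescaled HWHM converges. For fixed $Y$,
Eq.~(\ref{f}) is a stable density and hence unimodal~\cite{Yamazato}.
Its slope at $x=0$ is a positive multiple of $\sin(\pi\alpha/\beta)>0$,
so the peak of $f$ lies at $x>0$. Integrating the unrotated form over
negative energies gives
\[
\int_{-\infty}^0\!f\,dx=\frac1{\pi\beta}\int_0^\infty\!\frac{dr}r
\im e^{-re^{-i\pi\alpha/2}}=\frac{\alpha}{2\beta},
\]
which completes (iii).

It remains to derive (iv). The monomer line comes from molecules
enclosed by two very large outliers. At $E=2J$ and $\eta=0$, the matrix
$K$ has zero diagonal. For any real vector $v$, Eq.~(\ref{herm}) gives
\[
\pi NA(2J)\ge\big\langle2\,\one^Tv-v^T(\Lambda+K\Lambda^{-1}K)v\big\rangle .
\]
Take $v_n=1/(5\sigma)$ if $\Lambda_n\le\sigma$ and
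$\Lambda_{n\pm1}>J^2/\sigma$, and $v_n=0$ otherwise. The quadratic term
is at most $5\sigma\|v\|^2$, and a site is selected with probability
$\asymp(\sigma/J)^{4\alpha}$. Thus
$A(2J)\gtrsim\sigma^{-1}(\sigma/J)^{4\alpha}$. Together with (ii), this
is the lower bound in Eq.~(\ref{r4}).

For the upper bound we must show that no other segment line is taller.
We set $J=1$. For $E\le-W$, Eq.~(\ref{left}) gives
$A(E)\lesssim1/|E|$. For $E\ge W$ we use the choice (\ref{choice}).
Summing the components of $Bu=\one$ yields
$F=(i/z)(1-\langle\Lambda_0u_0\rangle)$, so
\[
\re F\le\eta/E^2+|\langle\Lambda_0u_0\rangle|/E .
\]
By the Cauchy-Schwarz inequality,
$|\langle\Lambda_0u_0\rangle|^2\le\langle m_1^2/m_2\rangle\re F$.
Solving for $\re F$, and using Eq.~(\ref{m}) and $\eta,\sigma\le Ew$,
we obtain
\begin{equation}\label{up}
A(E)\lesssim\frac wE\Big(1+\big\langle|gb|^{1-\alpha}\big\rangle\Big),
\qquad g=g(E).
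\end{equation}
At fixed $\eta$, $b$ is bounded uniformly in $N$, so we may evaluate it
on the infinite chain. For $E\ge5$, the distance of $E$ from the band
gives $|b|\lesssim E$, whence $A(E)\lesssim1/E$. From now on,
$W\le E\le5$. With $\kappa=\sqrt E$, we have $g\asymp1/\kappa$ and
$w\asymp\sigma^\alpha\kappa^{-1-\alpha}\asymp(W/E)^\beta$, where
$\beta=(1+\alpha)/2$. Two estimates control the distribution of $b$.

The first cuts off its tail. Keeping $\Lambda_0=0$, let $\chi$ minimize
$\chi^T(T+E+\Lambda)\chi$ subject to $\chi_0=1$, and let $b_*$ be the
minimum. Then $(T+E+\Lambda)\chi=b_*e_0$. By the maximum principle,
$\chi_n$ lies between $0$ and its clean value $[(T+E)^{-1}]_{n0}/g\le1$,
so $\|\chi\|^2\le1/(Eg)$. The symmetry of $B$ gives
\[
b=\phi^TB\chi=ib_*+\phi^T[(1-i)\Lambda+\eta-2iE]\chi .
\]
Applying the Cauchy-Schwarz inequality and Eq.~(\ref{b}), we find
\begin{equation}\label{cut}
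|gb|\lesssim gb_*+1/\delta_0 .
\end{equation}
Let $l$ be the largest integer $l\le\lceil1/\kappa\rceil$ with
$\sum_{0<|n|<l}\Lambda_n\le1/l$. The trial vector $\max(1-|n|/l,0)$
shows that $b_*\lesssim1/l$. For integers $j\le\lceil1/\kappa\rceil$,
$\Prob(l<j)\lesssim j(\sigma j)^\alpha\lesssim(\kappa j)^{1+\alpha}$.
Hence $\langle(gb_*)^{1-\alpha}\rangle\lesssim1$.

The second estimate is
\begin{equation}\label{prob}
\Prob(|gb|>1/\delta)\lesssim\delta^{2\alpha}\qquad
(\delta_0\lesssim\delta\le1).
\end{equation}
It expresses that a sharp resonance requires a strong reflector to be
met before any appreciable absorber. To prove it, write
$\cos k=1-E/2$, with $k$ complex if $E>4$. Then $b=\eta+\xi_++\xi_-$,
where $\xi_\pm=-i(\phi_{\pm1}-\cos k)$. It suffices to treat
$\xi=\xi_+$. On the half-line $n\ge1$,
$\phi_{n+1}+\phi_{n-1}=(2\cos k-iD_n)\phi_n$ with $D_n=\eta+\Lambda_n$.
Flux conservation and variation of constants give
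\begin{gather}
\sum_{n\ge1}D_n|\phi_n|^2=\re\xi,\label{flux}\\
\phi_n=\cos kn+i\xi U_n-i\sum_{0<j<n}U_{n-j}D_j\phi_j,\label{duh}
\end{gather}
where $U_n=\sin kn/\sin k$.

Let $R_n=\max_{j\le n}|U_j|$. For $n\ge1/\kappa$, inspection gives
$R_n\gtrsim1/\kappa$ and $|\cos kn|\lesssim\kappa R_n$. We call $n$ an
antinode if $n\ge1/\kappa$ and $|U_n|\ge R_n/2$. The $j$th antinode lies
at $n\lesssim j+1/\kappa$. For $E\ge4$ this is clear, because $|U_n|$
increases. For $E<4$, put $k'=\min(k,\pi-k)$. Then $|U_n|$ increases up
to $n=\lfloor\pi/2k'\rfloor$. Moreover,
$\sum_{n\le n'}\sin^2k'n\ge n'/2-1/(2\sin k')$ shows that
$|\sin k'n|\ge1/2$ on at least $n'/6$ of the first $n'$ sites once
$n'\ge4/\sin k'$. So a fixed fraction of every initial interval has
$|U_n|\ge R_n/2$.

Put $r=\kappa/\delta$; we may assume that $\delta$ is below a small
constant. Suppose that $|\xi|>r$, and that $n$ is an antinode with
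$\sum_{0<j<n}D_j\le r/64$. By Eq.~(\ref{flux}) and the Cauchy-Schwarz
inequality, the last term of Eq.~(\ref{duh}) is at most $R_n|\xi|/8$.
The same bound holds for the first term. Thus
$|\phi_n|\ge R_n|\xi|/4\gtrsim|\xi|/\kappa$, and Eq.~(\ref{flux}) forces
$\Lambda_n\le C\kappa^2/r$ for a numerical constant $C$.

Let $n_*$ be the first antinode with $\Lambda_n>C\kappa^2/r$. We have
just shown that $|\xi|>r$ requires $\sum_{0<j\le n_*}D_j>r/64$. Now
$n_*$ is a stopping time, with
$\langle n_*\rangle\lesssim1/\kappa+(\kappa^2/\sigma r)^\alpha$.
Markov's inequality and Wald's identity, applied to $\min(D_j,r)$, give
\begin{align*}
\Prob(|\xi|>r)&\lesssim\langle n_*\rangle
\big[\eta/r+(\sigma/r)^\alpha\big]\\
&\lesssim\frac{1+\delta^\alpha/w}{\kappa}\,\kappa w\delta^\alpha
=w\delta^\alpha+\delta^{2\alpha}.
\end{align*}
Since $w=\delta_0^\alpha$, this proves Eq.~(\ref{prob}).

Combining Eqs.~(\ref{up})--(\ref{prob}), we arrive at
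\begin{equation}\label{final}
A(E)\lesssim\frac{\delta_0^\alpha}E
\Big(1+\int_{\delta_0}^1\delta^{3\alpha-2}d\delta\Big)
\lesssim\frac1E\Big(\frac EW\Big)^{\gamma},
\end{equation}
where $\gamma=\max[0,\beta(1/\alpha-4)]$. The right-hand side is
largest at $E=W$ or at $E=5$, and these two values give the upper bound
in Eq.~(\ref{r4}). The condition $\gamma<1$ is equivalent to
$4\alpha^2+5\alpha-1>0$, that is, to $\alpha>\alpha_c$. In that case
$WA(E)\to0$ as $|E|/W\to\infty$, uniformly in $\sigma$, so (ii) and
(iii) apply to the HWHM of the entire spectrum. For $\alpha<\alpha_c$,
the claim follows from Eq.~(\ref{r4}) and $\mathrm{HWHM}\le1/\max A$.

In summary, L\'evy disorder with $\alpha<1$ acts on the averaged
spectrum as a random absorber, and this determines the width of the J
band through Eq.~(\ref{W}) for any lattice and any disorder strength. In
two and three dimensions, the weak-disorder line is a Lorentzian whose
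ratio of blue shift to half-width, $\cot(\pi\alpha/2)$, contains no
parameter of the aggregate and could serve to measure $\alpha$. In the
chain, segmentation leaves the weak-disorder exponent of the J band
intact, but below $\alpha_c$ it produces a taller and narrower line. The
half-width of the entire spectrum at $\alpha=\alpha_c$, and the
linewidth for couplings of mixed sign, remain open.

\end{document}
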